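# A collapsing proof that Vietoris–Rips complexes of $\mathbb Z^n$ are contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zaremsky proved that the Vietoris–Rips complex of $\mathbb Z^n$ with the standard word metric is contractible at every scale $t\ge n^2+n-1$. We give a one-page proof for all $t\ge n^2$. It starts from the full simplex on a finite box and collapses away the long edges, using cone points given by an explicit formula. It needs no Morse theory, nerve theorem, hyperconvex embedding, Helly theorem or bound on Jung's constant. Separately, we give a short proof of Zaremsky's general contractibility criterion.

## 1. Introduction

For a metric space $X$, the Vietoris–Rips complex $\mathrm{VR}_t(X)$ has as its simplices the finite subsets of $X$ of diameter at most $t$. The standard word metric on $\mathbb Z^n$ comes from the norm $\|x\|=\sum_i|x_i|$. Throughout, $n\ge1$.

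### Previous results

Answering a question of Zaremsky, Virk [V] proved that $\mathrm{VR}_t(\mathbb Z^n)$ is contractible for all large $t$. The main proofs that work in every dimension are the following.

| Source | Range | Tools |
|---|---|---|
| Virk [V] | $t\ge n^2(2n-1)$ | local domination (via the nerve theorem), Bohnenblust's inequality, induction on dimension |
| Zaremsky [Z] | $t\ge n^2+n-1$ | Bestvina–Brady Morse theory on the barycentric subdivision, poset homotopies, the nerve theorem, Helly's theorem |
| Wang–Zhou [WZ] | $t\ge\max\{n,n(n-1)/2\}$ | embedding in a hyperconvex space, Bohnenblust's inequality, the nerve theorem for a cover of a convex tube |

Bohnenblust's inequality [B] bounds Jung's constant: a set of diameter $d$ in an $n$-dimensional normed space lies in a ball of radius $nd/(n+1)$.

Wang and Zhou also report a local-domination bound $t\ge n(n+1)$ from McCarty's dissertation. Zaremsky conjectured that $t\ge n$ suffices. This is known for $n\le3$ by [V] and for $n\le5$ by Gupta, Sarkar and Shukla [GSS].

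### What is new

A *box* in $\mathbb Z^n$ is a product of $n$ nonempty finite intervals of integers.

**Theorem 1.** *Let $t\ge n^2$. For every box $Q\subset\mathbb Z^n$, the full simplex on $Q$ collapses onto $\mathrm{VR}_t(Q)$. Consequently $\mathrm{VR}_t(\mathbb Z^n)$ is contractible.*

Since $n^2\le n^2+n-1$, this covers the whole range of [Z, Corollary 3.2]. It does not improve the threshold of Wang and Zhou. The contribution is the proof, together with the explicit collapse it provides.

Each proof in the table combines an existence theorem for small enclosing balls with the nerve theorem and a further construction. Ours uses neither theorem. We order the deletions so that every link we meet is a cone, write down its apex, and check it with the triangle inequality. The only theorem quoted is Whitehead's, to pass from finite boxes to $\mathbb Z^n$. The entire proof is in Section 2.

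Zaremsky derives his bound from a general criterion [Z, Theorem 3.1], which has since been applied to other groups [DZ, LS]. We do not need it for Theorem 1. So that both results of [Z] are recovered, Section 3 proves the criterion in full, again by deleting simplices.

### Credit for ideas

Filtering by diameter is Zaremsky's approach. Virk's proof already reduces to boxes and finds cone points near a base point by rounding. The basis of largest volume is the classical device behind Auerbach's lemma. For collapsing edges of flag complexes, see [BP]. The induction in Lemma 3 is the one used for nonevasive complexes [KSS].

## 2. Proof of Theorem 1

We identify a simplex with its set of vertices. A complex is *flag* if every finite set of pairwise adjacent vertices is a simplex. The *link* of a simplex $S$ consists of the simplices $T$ disjoint from $S$ for which $S\cup T$ is a simplex. To *delete* $S$ is to remove all simplices containing it.

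If the link of a nonempty simplex $S$ in a finite complex is a cone with apex $c$, then deleting $S$ is a collapse, and so preserves the homotopy type. Indeed, remove the pairs $(T,T\cup\{c\})$ with $S\subseteq T$ and $c\notin T$, largest first. At its turn, $T$ is a free face of $T\cup\{c\}$.

Start with the full simplex on $Q$ and delete the edges of length greater than $t$ one at a time, longest first. Every complex along the way is flag, and the last is $\mathrm{VR}_t(Q)$. We show that each deletion is a collapse.

Let $K$ be the current complex, and let $d\ge n^2+1$ be the length of the next edge. All edges of $K$ have length at most $d$, and any two distinct points of $Q$ at distance less than $d$ are adjacent in $K$. Translate so that the next edge is $\{0,b\}$, and put
$$
r=\frac{nd}{n+1},\qquad B=\{z\in Q: 0<\|z\|\le r\}.
$$
Note that $n\le r<d$, and that neither $0$ nor $b$ lies in $B$.

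**Step 1: the order of deletion.** Call a simplex of $K$ *outer* if it contains $\{0,b\}$ and is disjoint from $B$. Delete the outer simplices one at a time, in order of decreasing cardinality. The last is $\{0,b\}$ itself, so the total effect is to delete that edge.

Suppose the outer simplex $S$ is about to be deleted, and let $T\supseteq S$ be a simplex of $K$. The outer simplex $T\setminus B$ contains $S$ and every other outer face of $T$. Hence $T$ is still present exactly when $T\setminus B=S$. Since $K$ is flag, the link of $S$ at this moment is the full subcomplex of $K$ on
$$
L=\{z\in B: z\text{ is adjacent in $K$ to every point of }S\}.
$$
It therefore suffices to find
$$
c\in B\quad\text{with}\quad \|c-z\|<d\ \text{ for all }z\in S\cup L. \tag{1}
$$
Such a point lies in $L$ and is adjacent to all other points of $L$, so the link is a cone with apex $c$.

**Step 2: the apex.** Among the bases of $\operatorname{span}S$ contained in $S$, choose one, $p_1,\dots,p_k$, whose parallelepiped has the largest $k$-dimensional volume. Replacing $p_i$ by $\sum_j\lambda_jp_j$ multiplies the volume by $|\lambda_i|$. So, setting $p_i=0\in S$ for $k<i\le n$, we can write every $z\in S$ as
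$$
z=\sum_{i=1}^n\lambda_ip_i\qquad\text{with all }|\lambda_i|\le1.
$$
Put
$$
N=2n+1,\qquad p=p_1+\dots+p_n,
$$
and let $c$ be the result of rounding each coordinate of $p/N$ to the nearest integer. The point $p/N$ is the average of $p_1,\dots,p_n$ and $n+1$ copies of $0$, so $c$ lies in the box $Q$. Each coordinate of $Nc-p$ is an integer of absolute value at most $N/2$, hence at most $n$. Thus
$$
\|Nc-p\|\le n^2. \tag{2}
$$

For $z\in S$, the numbers $1\pm\lambda_i$ are nonnegative, and $\|p_i-z\|$ and $\|z\|$ are at most $d$. Therefore
$$
\|p-Nz\|=\Big\|\sum_{i=1}^n\big[(1-\lambda_i)(p_i-z)-(1+\lambda_i)z\big]\Big\|\le 2nd.
$$
For $z\in L$, we have $\|p_i-z\|\le d$ and $\|z\|\le r$. Therefore
$$
\|p-Nz\|=\Big\|\sum_{i=1}^n(p_i-z)-(n+1)z\Big\|\le nd+(n+1)r=2nd.
$$
In both cases (2) gives $N\|c-z\|\le 2nd+n^2<Nd$, which is the inequality in (1). Taking $z=b$ shows that $c\ne0$. Finally,
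$$
N\|c\|\le\|p\|+n^2\le nd+n^2\le(n+1)r+nr=Nr,
$$
so $c\in B$. This proves (1), and hence the full simplex on $Q$ collapses onto $\mathrm{VR}_t(Q)$.

In particular, $\mathrm{VR}_t(Q)$ is contractible. Any map from a sphere to $\mathrm{VR}_t(\mathbb Z^n)$ has compact image, so it lands in some $\mathrm{VR}_t(Q)$ and is null-homotopic. By Whitehead's theorem, a connected CW complex with trivial homotopy groups is contractible [H, Theorem 4.5]. Hence $\mathrm{VR}_t(\mathbb Z^n)$ is contractible. $\qquad\blacksquare$

## 3. Zaremsky's general criterion

The following is [Z, Theorem 3.1]. There it is assumed that the subsets of each given diameter have bounded cardinality. We need only the consequence that balls are finite.

**Theorem 2.** *Let $X$ be a nonempty metric space with integer distances and finite balls, and let $t_0\ge0$. Suppose that for each integer $d>t_0$ there is $r_d<d$ with the following property. Every $S\subseteq X$ of diameter $d$ lies in a ball of radius $r_d$ whose centre $c(S)$ is within distance $d$ of the centre of every other ball of radius $r_d$ containing $S$. Then $\mathrm{VR}_t(X)$ is contractible for all $t\ge t_0$.*

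We use a standard extension of the remark about cones in Section 2.

**(D)** *If a nonempty simplex $S$ of a complex $K$ has contractible link, then $K$ deformation retracts onto the complex obtained by deleting $S$.*

Indeed, $K$ is obtained from that complex by attaching the join $S*\operatorname{lk}S$ along $\partial S*\operatorname{lk}S$. Both joins are contractible, so the first deformation retracts onto the second.

**Lemma 3.** *Let $M$ be a finite flag complex. Suppose $f$ assigns a vertex of $M$ to every simplex of $M$, including the empty one. Suppose also that whenever $\sigma\subseteq\tau$, the vertex $f(\tau)$ is equal or adjacent to $f(\sigma)$ and to every vertex of $\tau$. Then $M$ is contractible.*

*Proof.* Induct on the number of vertices. If every vertex is a value of $f$, then $M$ is a cone with apex $f(\varnothing)$.

Otherwise, choose a vertex $v$ that is not a value of $f$. The complex obtained by deleting $v$ satisfies the hypothesis with the restriction of $f$. The link of $v$ satisfies it with $\sigma\mapsto f(\sigma\cup\{v\})$. Both are contractible by induction, so $M$ is contractible by (D). $\square$

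*Proof of Theorem 2.* Fix an integer $d>t_0$, and call an edge *long* if its length is $d$. For a set $E$ of long edges, let $K_E$ be the result of deleting them from $\mathrm{VR}_d(X)$. Write $\operatorname{lk}_E$ for links in $K_E$.

**Claim.** *If a nonempty simplex $S$ of $K_E$ is a union of long edges, then $\operatorname{lk}_ES$ is contractible.*

Since balls are finite, only finitely many members of $E$ affect this link. We may therefore assume $E$ is finite and induct on $|E|$, for all $S$ at once.

Suppose $E=\varnothing$. For $\sigma$ in the link of $S$, put $f(\sigma)=c(S\cup\sigma)$. This point is at distance less than $d$ from every point of $S\cup\sigma$. It is not in $S$, because each point of $S$ is at distance $d$ from another point of $S$. So it is a vertex of the link. If $\sigma\subseteq\tau$, then the ball of radius $r_d$ about $f(\tau)$ contains $S\cup\sigma$, so $f(\tau)$ is within distance $d$ of $f(\sigma)$. Lemma 3 now applies.

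Suppose $E=F\cup\{e\}$ with $e\notin F$. If $S\cup e\notin K_F$, then $\operatorname{lk}_ES=\operatorname{lk}_FS$, which is contractible by induction. Otherwise $\operatorname{lk}_ES$ is obtained from $\operatorname{lk}_FS$ by deleting the nonempty simplex $e\setminus S$, whose link there is $\operatorname{lk}_F(S\cup e)$. Both $\operatorname{lk}_FS$ and $\operatorname{lk}_F(S\cup e)$ are contractible by induction, and (D) proves the claim.

Since $X$ is countable, we can build the flag complex $\mathrm{VR}_d(X)$ from $\mathrm{VR}_{d-1}(X)$ by restoring the long edges in a sequence. By the claim and (D), each step is a homotopy equivalence. By compactness of spheres and discs, the inclusion $\mathrm{VR}_{d-1}(X)\subseteq\mathrm{VR}_d(X)$ is therefore a weak homotopy equivalence.

This holds for every integer $d>t_0$, and the union of the complexes $\mathrm{VR}_d(X)$ is the full simplex on $X$, which is contractible. By compactness again and Whitehead's theorem, $\mathrm{VR}_t(X)=\mathrm{VR}_{\lfloor t\rfloor}(X)$ is contractible for every $t\ge t_0$. $\qquad\blacksquare$
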